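\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\title{A Short Proof of the Jacobi-type Bound for the Index and the Order of Quasi-regular Differential Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D'Alfonso, Jeronimo, Massaccesi and Solern\'o bounded the sum of the
differentiation index and the order of a quasi-regular system of
differential algebraic equations in terms of its Jacobi number. We
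prove their theorem by a single dimension count, in which the index
enters through the successive derivatives of one differential form.

The proof does not need the rank hypothesis of the original paper. It
also gives Jacobi's bound for the order and a sharper bound for the sum.
\end{abstract}

\section{Introduction}

Let $K$ be an ordinary differential field of characteristic zero. We
are concerned with systems of differential algebraic equations (DAE
systems)
\[
(\Sigma):=\left\{
\begin{array}{ccl}
f_1(X,\dot X,\ldots,X^{(e)})&=&0\\
&\vdots&\\
f_r(X,\dot X,\ldots,X^{(e)})&=&0
\end{array}\right.
\]
given by $r\le n$ differential polynomials over $K$ in the unknowns
$X:=X_1,\ldots,X_n$. Let $\epsilon_{ij}$ be the order of $f_i$ in
$X_j$, taken to be $0$ if $X_j$ is absent from $f_i$, and put
$\cE_0:=(\epsilon_{ij})$ and $e:=\max\{\epsilon_{ij}\}\ge1$. We fix a
prime differential ideal $\fP$, minimal among those containing
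$f_1,\ldots,f_r$. Our only assumption is that $(\Sigma)$ is
\emph{quasi-regular at $\fP$}: the differentials of the equations and
of all their derivatives are linearly independent modulo $\fP$.

Two integers are attached to these data. The
\emph{$\fP$-differentiation index} $\sigma$, defined in \cite{DJMS}
following \cite{DJS}, measures how far the linearized equations must be
differentiated before all their consequences of order less than $e$
have appeared. The \emph{order} $\ord(\fP)$ counts the free constants
in the general solution.

Jacobi proposed to bound the order by the largest sum $J$ of $r$
entries of the matrix of orders lying in distinct rows and columns. His
bound was proved by Ritt \cite{ritt} for linear systems and by
Kondratieva, Mikhalev and Pankratiev for quasi-regular ones (see
\cite{KMP}, and also \cite{OS}, \cite{ollivier}). The main theorem of
D'Alfonso, Jeronimo, Massaccesi and Solern\'o \cite[Theorem 15]{DJMS}
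brings the index into the estimate:
\[
\sigma+\ord(\fP)\le J(\cE_0)+\max\{\epsilon_{ij}\}-\min\{\epsilon_{ij}\}.
\]

Theirs is the only proof we know of; the analogue for difference
systems in \cite[Theorem 5.5]{wang} refers back to it. It starts from
the coranks of a double sequence of Jacobian matrices. Under an
additional rank hypothesis, these coranks determine the dimensions of
the contracted prolongation ideals. Together with two structural
results from \cite{DJS}, this leads to an exact formula for the order.
The ranks are then estimated by passing to block matrices of zeros and
ones, whose Jacobi numbers are computed with the K\H onig--Egerv\'ary
theorem.

Here we reach the inequality directly. We truncate the space of
differential forms at suitable orders and count the linear relations
that the system imposes on it. The derivatives of the equations supply
enough relations to give $\ord(\fP)\le J(\cE_0)$. If $\sigma>0$, there
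is also a relation of order less than $e$ that first appears at step
$\sigma$. Its derivatives supply at least
$\sigma-e+\min\{\epsilon_{ij}\}$ further relations, and the theorem
follows. We need neither the rank hypothesis, nor the results of
\cite{DJS}, nor a formula for the order, nor the block matrices. Apart
from the basic theory that defines the order, we quote only two
textbook facts of commutative algebra.

Several ingredients are borrowed. Linearization by K\"ahler
differentials is due to Johnson \cite{johnson}. The orders of
truncation are Egerv\'ary's weights \cite{egervary}, equivalent to
Jacobi's canons (see \cite{ollivier}). The closest earlier argument is
that of Li \cite[Theorem 3.2 and Corollary 3.3]{li}, who counts
derivatives with these weights to deduce Jacobi's bound from the
differential dimension conjecture. The part of our count that concerns
the order alone is a linear version of that one. What we add is the
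second family of relations, which accounts for the index.

Section \ref{prelim} sets up the differential forms. Sections
\ref{secindex} and \ref{secorder} relate them to the index and to the
order. Section \ref{secjacobi} contains the proof of the theorem, a
sharper statement, and two examples.

\section{Preliminaries}\label{prelim}

\subsection{Basic notations}

We write $K\{X\}$ for the ring of differential polynomials, $[F]$ for
the differential ideal generated by $f_1,\ldots,f_r$, and $\KK$ for the
fraction field of $K\{X\}/\fP$. The class of $g\in K\{X\}$ in $\KK$ is
$\overline g$, and $x_j:=\overline{X_j}$. All vector spaces are over
$\KK$ unless otherwise stated.

Let $\Omega$ be the vector space with basis $\dd X_j^{(q)}$, $1\le j\le
n$, $q\ge0$. We call its elements \emph{forms}. For $g\in K\{X\}$ put
\[
\dd g:=\sum_{j,q}\overline{\partial g/\partial X_j^{(q)}}\ \dd X_j^{(q)}.
\]
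Forms are differentiated by the additive rule
$(a\,\dd X_j^{(q)})':=a'\,\dd X_j^{(q)}+a\,\dd X_j^{(q+1)}$. Then
$(a\omega)'=a'\omega+a\omega'$ and $(\dd g)'=\dd(g')$. The last
identity is clear when $g$ is a variable or an element of $K$, and it
passes to sums and products.

\subsection{Quasi-regular DAE systems}

\begin{definition}
The system $(\Sigma)$ is \emph{quasi-regular at $\fP$} if the forms
$\dd f_i^{(p)}$, $1\le i\le r$, $p\ge0$, are linearly independent.
\end{definition}

We assume this from now on. These forms are then a basis of a subspace
$N\subset\Omega$. For $t,k\ge0$ set
\[
\Omega_t:=\mathrm{span}\{\dd X_j^{(q)}:q<t\},\qquad
N_k:=\mathrm{span}\{\dd f_i^{(p)}:p<k\}.
\]
Differentiation maps $\Omega_t$ into $\Omega_{t+1}$ and $N_k$ into
$N_{k+1}$. Moreover, for $k\ge1$,
\begin{equation}\label{shift}
\omega\in N_k\setminus N_{k-1}\quad\Longrightarrow\quad
\omega'\in N_{k+1}\setminus N_k,
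\end{equation}
because the coefficient of $\dd f_i^{(k)}$ in $\omega'$ equals that of
$\dd f_i^{(k-1)}$ in $\omega$.

The minimality of $\fP$ is used only for the following known fact (see
\cite[Proposition 3]{DJMS}, \cite[Section 5]{ollivier}). We include a
proof, whose first half is the usual one.

\begin{proposition}\label{dimension}
Let $n-s$ be the differential transcendence degree of $\KK$ over $K$.
Then $s\le r$.
\end{proposition}

\begin{proof}
For $t\ge e$, the localization of $K[X,\ldots,X^{(t)}]$ at its
intersection with $\fP$ is a regular local ring; let $\mathfrak m$ be
its maximal ideal. The map $\dd$ extends to this ring and kills
$\mathfrak m^2$, so the $f_i^{(p)}$ with $p\le t-e$ are independent in
$\mathfrak m/\mathfrak m^2$ over the residue field. In a regular local
ring such elements generate a prime ideal \cite[Theorems 14.2 and
14.3]{matsumura}. Taking the union over $t$, we see that
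$[F]K\{X\}_\fP$ is prime. Its contraction to $K\{X\}$ is a prime
differential ideal between $[F]$ and $\fP$, hence equals $\fP$. So each
$g\in\fP$ has a multiple $hg\in[F]$ with $h\notin\fP$, and
$\dd g=\dd(hg)/\overline h\in N$.

Number the unknowns so that $x_{s+1},\ldots,x_n$ is a differential
transcendence basis. For $j\le s$ choose a nonzero $g_j\in\fP\cap
K\{X_j,X_{s+1},\ldots,X_n\}$ of least total degree. It involves $X_j$,
say with order $q_j$, and $\partial g_j/\partial X_j^{(q_j)}\notin\fP$
by the choice of the degree. Thus $\dd g_j^{(p)}$ has order exactly
$q_j+p$ in $\dd X_j$ and involves no other of the first $s$ unknowns.
It follows that the forms $\dd g_j^{(p)}$ are linearly independent.
Choose $k$ such that $N_k$ contains every $\dd g_j$. Then $N_{k+t}$
contains the $st$ forms $\dd g_j^{(p)}$ with $p<t$. Hence $st\le
r(k+t)$ for all $t$, and $s\le r$.
\end{proof}

\section{The $\fP$-differentiation index}\label{secindex}

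For $k\ge1$ let $\fJ_k$ be the $kr\times kn$ Jacobian matrix, over
$\KK$, of the polynomials $f_i^{(p)}$, $p<k$, with respect to
$X^{(e)},\ldots,X^{(e+k-1)}$. This is the matrix $\fJ_{k,e-1}$ of
\cite{DJMS}. Put $\mu_k:=kr-\mathrm{rank}(\fJ_k)$ and $\mu_0:=0$. The
rows of $\fJ_k$ represent the basis of $N_k$ modulo $\Omega_e$, so
\[
\mu_k=\dim(N_k\cap\Omega_e).
\]
In particular the sequence $(\mu_k)$ is nondecreasing and bounded by
$ne$.

\begin{definition}
The \emph{$\fP$-differentiation index} of $(\Sigma)$ is the least
$\sigma\ge0$ such that $\mu_k=\mu_\sigma$ for all $k\ge\sigma$.
\end{definition}

This is the integer of \cite[Definition 9]{DJMS}. All that we shall use
about it is immediate from the definition:
\begin{equation}\label{witness}
\text{if $\sigma>0$, there is a form }\ \omega\in\Omega_e\ \text{ with }\
\omega\in N_\sigma\setminus N_{\sigma-1}.
\end{equation}

\section{The order of the ideal $\fP$}\label{secorder}

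By Kolchin's theorem \cite[Ch.~II, \S12, Theorem 6]{kolchin}, there is
an integer $\ord(\fP)$, the \emph{order} of $\fP$, such that for all
large $t$
\[
\mathrm{trdeg}_K\,K\bigl(x_j^{(q)}:1\le j\le n,\ q<t\bigr)=(n-s)t+\ord(\fP).
\]
Linear relations among forms bound this number from above.

\begin{proposition}\label{relations}
For all large $t$, every finite-dimensional space $W$ with
$\Omega_t\subset W\subset\Omega$ satisfies
\[
(n-s)t+\ord(\fP)\le\dim W-\dim(W\cap N).
\]
\end{proposition}

\begin{proof}
The linear map from $\Omega$ to the K\"ahler differentials
$\Omega_{\KK/K}$ given by $\dd X_j^{(q)}\mapsto\dd x_j^{(q)}$ sends
$\dd g$ to $\dd\overline g$, so it kills $N$. In characteristic zero,
algebraically independent elements of a field extension have linearly
independent differentials \cite[Theorem 16.14]{eisenbud}. Hence the
image of $\Omega_t$, and so that of $W$, has dimension at least
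$(n-s)t+\ord(\fP)$.
\end{proof}

\section{Jacobi-type bounds}\label{secjacobi}

\begin{definition}
Let $A$ be an $r\times n$ matrix, $r\le n$, with entries in $\mathbb
Z\cup\{-\infty\}$. Its \emph{Jacobi number} $J(A)$ is the largest sum
of $r$ entries in distinct rows and columns. The largest such sum of
$r-1$ entries is denoted by $J_{r-1}(A)$; it is $0$ if $r=1$.
\end{definition}

We now state the main theorem.

\begin{theorem}\label{main}
Let $\fP$ be a minimal prime differential ideal containing
$f_1,\ldots,f_r$, and suppose that $(\Sigma)$ is quasi-regular at
$\fP$. Then
\[
\sigma+\ord(\fP)\le J(\cE_0)+\max\{\epsilon_{ij}\}-\min\{\epsilon_{ij}\}.
\]
\end{theorem}

The orders of truncation come from the following form of Egerv\'ary's
theorem \cite{egervary}. For completeness we give the classical proof
by heaviest paths, an idea that goes back to Jacobi (see \cite[Section
3]{ollivier}).

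\begin{lemma}\label{weights}
Let $A=(a_{ij})\in\mathbb Z^{r\times n}$ with $r\le n$. There are
integers $\lambda_1,\ldots,\lambda_r$ and nonnegative integers
$\phi_1,\ldots,\phi_n$ such that
\begin{enumerate}
\item[(a)] $a_{ij}\le\lambda_i+\phi_j$ for all $i,j$;
\item[(b)] $\sum_i\lambda_i+\sum_j\phi_j=J(A)$;
\item[(c)] $\min\{\lambda_i\}\ge J(A)-J_{r-1}(A)\ge\min\{a_{ij}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Permute the columns so that $J(A)=\sum_ia_{ii}$. On the vertices
$1,\ldots,n$ draw an arc $i\to j$ of weight $a_{ij}-a_{ii}$ for all
$i\le r$ and $j\le n$. Given a simple path or cycle of weight $w$, put
$\tau(i):=j$ for each of its arcs $i\to j$, and $\tau(i):=i$ for the
other $i\le r$. Then $\sum_ia_{i\tau(i)}=J(A)+w$. For a cycle, or a
path ending at a vertex greater than $r$, the map $\tau$ is injective,
so $w\le0$. For a path ending at $l\le r$, it is injective on the
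indices other than $l$, so $J(A)+w-a_{ll}\le J_{r-1}(A)$.

Since no cycle has positive weight, the walks ending at $j$ have a
greatest weight $\phi_j$, attained by a simple path. We allow the path
without arcs, so $\phi_j\ge0$. Put $\lambda_i:=a_{ii}-\phi_i$.
Appending an arc gives $\phi_j\ge\phi_i+a_{ij}-a_{ii}$, which is (a).
The previous paragraph gives $\phi_j=0$ for $j>r$, whence (b), and also
the first inequality in (c). For the second, complete $r-1$ entries
realizing $J_{r-1}(A)$ by an entry in the unused row and an unused
column.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{weights} to $A:=\cE_0$, and put
\[
\lambda:=\min\{\lambda_i\},\qquad c:=\max\{0,\ \sigma-e+\lambda\}.
\]
Note that $\lambda\le e$, since $r\lambda\le J(A)\le re$. For large $t$
let
\[
W:=\mathrm{span}\{\dd X_j^{(q)}:q<t+\phi_j\}.
\]
This space contains $\Omega_t$ and has dimension $nt+\sum_j\phi_j$. We
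exhibit two families of forms in $W\cap N$.

The first consists of the forms $\dd f_i^{(p)}$ with $0\le
p<t-\lambda_i$. They lie in $W$ because $a_{ij}+p<t+\phi_j$ by (a).
They are $rt-\sum_i\lambda_i$ independent elements of $N_{t-\lambda}$.

The second family is empty if $c=0$. If $c>0$, then $\sigma>0$, and we
take $\omega$ as in (\ref{witness}). For each of the $c$ integers $k$
with $t-\lambda<k\le t+\sigma-e$, we have $k\ge\sigma$ as $t$ is large,
and
\[
\omega^{(k-\sigma)}\in\Omega_{e+k-\sigma}\subset\Omega_t\subset W,
\qquad
\omega^{(k-\sigma)}\in N_k\setminus N_{k-1},
\]
the latter by (\ref{shift}). These $c$ forms are therefore independent
modulo $N_{t-\lambda}$.

Together the two families give $\dim(W\cap N)\ge
rt-\sum_i\lambda_i+c$. By Proposition \ref{relations} and (b),
\[
(n-s)t+\ord(\fP)\le(n-r)t+J(A)-c
\]
for all large $t$. Since $s\le r$ by Proposition \ref{dimension}, this
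forces $s=r$ and
\begin{equation}\label{count}
\ord(\fP)+\max\{0,\ \sigma-e+\lambda\}\le J(A).
\end{equation}
By (c) we have $\lambda\ge\min\{\epsilon_{ij}\}$, and the theorem is
proved.
\end{proof}

The same count gives Jacobi's bound in its strong form (compare
\cite[Theorem 18]{DJMS}) and sharpens Theorem \ref{main}. Let $\cE$ be
the matrix obtained from $\cE_0$ by writing $-\infty$ at each place
$(i,j)$ such that $X_j$ is absent from $f_i$.

\begin{theorem}\label{sharp}
Under the assumptions of Theorem \ref{main},
\[
\ord(\fP)\le J(\cE)\qquad\text{and}\qquad
\sigma+\ord(\fP)\le e+J_{r-1}(\cE).
\]
\end{theorem}

\begin{proof}
To derive (\ref{count}) we used only that $A$ is an integer matrix with
entries at most $e$, and that $a_{ij}=\epsilon_{ij}$ whenever $X_j$
occurs in $f_i$. So we may take for $A$ the matrix $\cE$ with $-\infty$
replaced by any negative integer $-M$. Then (\ref{count}) and (c) give
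$\ord(\fP)\le J(A)$ and $\sigma+\ord(\fP)\le e+J(A)-\lambda\le
e+J_{r-1}(A)$. Let $M\to\infty$.
\end{proof}

The shape of the second bound is suggested by square linear systems
with constant coefficients, whose index is known to be determined by
the degrees of the determinant and of the cofactors of the matrix of
the system (see \cite{murota}).

We close with an example in which the second family of forms is needed
in full, and one which separates the two theorems.

\medskip
\noindent\textbf{Example 1.} Let
\[
f_1:=X_1^{(e)}+X_2^{(e)}+X_1,\qquad f_2:=X_1^{(e)}+X_2^{(e)}-X_2 .
\]
The matrix of differential operators of this system has determinant
$-1$, so the system is quasi-regular. From
\[
X_1=f_1-(f_1-f_2)^{(e)},\qquad X_2=(f_1-f_2)^{(e)}-f_2
\]
we get $\fP=[X_1,X_2]$ and $\ord(\fP)=0$. The same identities show that
$\Omega_e\subset N_{2e}$ and $\omega:=\dd X_1^{(e-1)}\notin N_{2e-1}$,
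so $\sigma=2e$. All the $\epsilon_{ij}$ equal $e$, and Theorem
\ref{main} holds with equality. In its proof $\lambda_1=\lambda_2=e$
and $W=\Omega_t$. The first family has $2t-2e$ forms, and the second,
$\dd X_1^{(t-2e)},\ldots,\dd X_1^{(t-1)}$, completes it to a basis of
$W$.

\medskip
\noindent\textbf{Example 2.} Let $r=n\ge2$ and $f_i:=X_i^{(e)}$. Then
$N\cap\Omega_e=0$, so $\sigma=0$, while $\ord(\fP)=ne$. Theorem
\ref{main} bounds the sum by $(n+1)e$, and Theorem \ref{sharp} gives
the exact value $ne$.

\end{document}
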